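\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Bl}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\title{Stable Monopoles of Every Charge in the\\ $SU(5)$ Yang--Mills--Higgs Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gardner and Harvey predicted in 1984 that the $SU(5)$ grand unified model has stable magnetic monopoles of charges $2$, $3$, $4$ and $6$ when its singlet Higgs particle is light. We prove that these monopoles exist as global minimizers of the energy. More generally, for every charge and every positive value of the other quartic coupling, the energy has a minimizer of that charge if the singlet is light enough. The binding comes from a strict excess of the scalar attraction over the magnetic repulsion. The proof combines this inequality with a gluing construction and concentration-compactness, and it assumes no symmetry.
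\end{abstract}

\section{Introduction}

Magnetic monopoles are finite energy solutions of Yang--Mills--Higgs equations on $\R^3$ which carry a topological charge. They were discovered by 't~Hooft \cite{tH} and Polyakov \cite{Po}, and \cite{JT} is the standard reference for their analysis. When the Higgs potential vanishes, the magnetic repulsion of two monopoles is cancelled exactly by a scalar attraction (cf.~\cite{Ma}), and there are energy minimizers of all charges (cf.~\cite{JT}). A potential makes the scalar force short ranged. Then monopoles of the same sign repel at large distances, and a minimizing sequence of higher charge may break into pieces.

The model of most interest in particle physics is the $SU(5)$ theory of Georgi and Glashow \cite{GG}, whose spherically symmetric monopoles were studied in \cite{DT}. Gardner and Harvey \cite{GH} expanded the monopole masses formally to first order in the Higgs masses. They concluded that the charges $2$, $3$, $4$ and $6$ are stable against decay if the singlet Higgs particle is much lighter than the others. This spectrum is the basis of the dual standard model (cf.~\cite{V} and \cite{LV}). Bound monopoles have also been found numerically in the presence of gravity (cf.~\cite{HKK}). However, as far as we know, no minimizer of multiple charge has been shown to exist in the $SU(5)$ model with a nonzero potential. Here we prove the existence of such minimizers.

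Let $A$ be an $su(5)$-valued one-form on $\R^3$, and let $\Phi$ take values in the traceless Hermitian $5\times5$ matrices, with $|X|^2=\tr X^*X$. We write
\[
F=dA+A\wedge A,\qquad B=i*F,\qquad D\Phi=d\Phi+[A,\Phi].
\]
After scaling, the energy with the usual even quartic potential is
\begin{equation}\label{E}
E(A,\Phi)=\int_{\R^3}|B|^2+|D\Phi|^2+V(\Phi),\qquad
V=\alpha(|\Phi|^2-1)^2+\beta U(\Phi),
\end{equation}
where
\[
U(\Phi)=\tr\Phi^4-\tfrac7{30}(\tr\Phi^2)^2 .
\]
Let $\M$ be the conjugacy class of
\[
Y=\tfrac1{\sqrt{30}}\diag(2,2,2,-3,-3),
\]
whose stabilizer is $H=S(U(3)\times U(2))$. It is known that $U\ge0$ and that $U$ vanishes exactly on the real multiples of elements of $\M$ (cf.~\cite{Li}). A block diagonal $\Phi$ can be written as $sY+\phi$ with $\phi=\phi_8+\phi_3$, where $\phi_8$ and $\phi_3$ are traceless in the $3\times3$ and $2\times2$ blocks, respectively. Direct expansion gives
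\begin{equation}\label{hess}
U(sY+\phi)=\tfrac13s^2|\phi_8|^2+\tfrac43s^2|\phi_3|^2+O(|\phi|^3).
\end{equation}
Thus the singlet has mass $2\sqrt\alpha$, and the other two Higgs masses are
\[
m_8=m:=\sqrt{\beta/3},\qquad m_3=2m .
\]

Put $\Theta=\dist(\Phi,\M\cup-\M)$. We work in the class
\[
\CC=\{(A,\Phi)\in H^1_{loc}\times H^1_{loc}:\ B,\ D\Phi\in L^2(\R^3),\ \Theta\in L^6(\R^3)\}.
\]
Note that $|\nabla\Theta|\le|D\Phi|$. If $\alpha,\beta>0$, then $\Theta^2\le CV$, so the condition on $\Theta$ follows from finiteness of the energy. The charge is
\begin{equation}\label{N}
N(A,\Phi)=\frac1{2\pi\kappa}\int_{\R^3}\langle B,D\Phi\rangle,\qquad \kappa=\sqrt{5/6}.
\end{equation}
It is an integer when the energy is finite (see Section~2), and Bogomolny's identity \cite{Bo} reads
\begin{equation}\label{bog}
E=\pm4\pi\kappa N+\int_{\R^3}|B\mp D\Phi|^2+V(\Phi).
\end{equation}
We study the problem
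\begin{equation}\label{In}
I_n=I_n(\alpha,\beta)=\inf\{E(A,\Phi):\ (A,\Phi)\in\CC,\ N(A,\Phi)=n\}.
\end{equation}
We call the charge $n\ne0$ \emph{stable} if $I_n$ is attained by a smooth solution of the Euler--Lagrange equations and
\begin{equation}\label{bind}
I_n<I_{n_1}+\dots+I_{n_L}
\end{equation}
whenever $n=n_1+\dots+n_L$ with $L\ge2$ and nonzero integers $n_l$. Our first result says that a light singlet stabilizes any given charge.

\begin{thm}\label{thm1}
Let $\beta>0$ and $n\in\mathbb Z\setminus\{0\}$. There exists $\alpha_n(\beta)>0$ such that the charge $n$ is stable for $0\le\alpha<\alpha_n(\beta)$.
\end{thm}

The mechanism is the following. At $\alpha=0$ the singlet is massless and the potential is homogeneous of degree four. The virial identity then shows that the scalar charge of a solution is $E/2$, while its abelian magnetic charge is $2\pi\kappa N$. By \eqref{bog}, the first exceeds the second unless $U(\Phi)$ vanishes identically, and we show that this is impossible when $N\neq0$. The nonabelian magnetic charges can be oriented so that their total interaction is not repulsive. Hence monopoles attract, and the resulting inequalities \eqref{bind} survive for small $\alpha>0$.

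In the regime of \cite{GH}, the ratio $\alpha/\beta$ is small but fixed, and $\beta\to0$. Theorem~\ref{thm1} gives no uniformity there, and this is supplied by our second result.

\begin{thm}\label{thm2}
There exist $\gamma,\beta_0>0$ such that the charges $\pm1,\pm2,\pm3,\pm4,\pm6$ are stable whenever $0<\beta<\beta_0$ and $0\le\alpha\le\gamma\beta$.
\end{thm}

\noindent{\bf Remarks:}

\noindent1. The first order computation of \cite{GH} also indicates that the charges $5$ and $n\ge7$ decay. Theorem~\ref{thm1} shows that this cannot persist as $\alpha\to0$ with $\beta$ fixed. We do not decide whether it holds as $\beta\to0$ with $\alpha/\beta$ fixed, and we have no explicit lower bound for $\alpha_n(\beta)$.

\noindent2. The minimizers with $|n|\ge7$ are not spherically symmetric. Indeed, by Lemma~\ref{core} below, the charge of a spherically symmetric solution is a sum of weights of a five-dimensional representation of $SU(2)$, so its modulus is at most $4+2=6$.

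\medskip
In what follows $\Bl_R(p)$ is a ball, and $\oint_r$ denotes the integral over the sphere $|x|=r$. The letter $C$ stands for constants which may change from line to line. The map $(A,\Phi)\mapsto(A,-\Phi)$ shows that $I_{-n}=I_n$. Its composition with $x\mapsto-x$ preserves $E$ and $N$ and exchanges $\M$ and $-\M$.

The paper has five more sections. Section~2 collects the properties of monopoles, including their far field. In Section~3 we glue several monopoles together and estimate the energy. Section~4 describes the possible loss of compactness. Theorems~\ref{thm1} and \ref{thm2} are proved in Sections~5 and~6.

\section{Properties of Monopoles}

We use two theorems of Uhlenbeck (cf.~\cite{U} and \cite{We}), valid for any compact structure group.
\begin{itemize}
\item[(U1)] If $\int|F|^2\le M$, then on every ball of a radius $r_0(M)>0$ there is an $H^2$ gauge transformation after which $\dv A=0$ and $\|A\|_{H^1}\le C(M)$.
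\item[(U2)] A sequence of connections on $\R^3$, or on a spherical shell, whose curvatures are bounded in $L^2$ has a subsequence which converges weakly in $H^1_{loc}$ after gauge transformations.
\end{itemize}
We say that $(A,\Phi)\in\CC$ is \emph{relaxed} if it has finite energy, $|\Phi|\le1$, and $D^*D\Phi+\frac12\nabla V(\Phi)=0$ weakly. A \emph{monopole} is a relaxed configuration which also solves the equation for $A$. In the gauges (U1), a monopole solves an elliptic system with analytic nonlinearity, so it is real analytic (cf.~\cite{JT} and \cite{Mo}). All its derivatives on smaller balls are bounded in terms of upper bounds for $E$, $\alpha$ and $\beta$. By interpolation, $|B|$ and $|D\Phi|$ are uniformly small wherever the local energy is small.

Let $\chi_R(x)=\chi(|x|/R)$, where $\chi$ is a cut-off function equal to $1$ on $[0,1]$. The Bianchi identity gives, on $\CC$,
\begin{equation}\label{flux}
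2\pi\kappa N=-\lim_{R\to\infty}\int\langle B,\Phi\rangle\cdot\nabla\chi_R .
\end{equation}
So $N$ is unchanged by compactly supported perturbations. Since $\|\nabla\chi_R\|_{L^3}$ is independent of $R$, it is also unchanged when we add to $\Phi$ an element of
\[
\mathcal H_A=\{\xi\in L^6:\ D\xi\in L^2\}.
\]
The next two lemmas hold for all $\alpha,\beta\ge0$. They adapt arguments used by Taubes \cite{Ta} and Groisser \cite{Gr} for $SU(2)$.

\begin{lem}\label{relax}
For each $(A,\Phi_0)\in\CC$ of finite energy there is a relaxed $(A,\Phi)$ with the same charge and no larger energy.
\end{lem}

\begin{proof}
By the inequalities of Kato and Sobolev, $\mathcal H_A$ is a Hilbert space with norm $\|D\xi\|_{L^2}$. The functional $\xi\mapsto E(A,\Phi_0+\xi)$ is coercive on it, and weakly lower semicontinuous by Fatou's lemma. Let $\Phi$ be a minimizer. Replacing $\Phi$ by $\Phi/\max(1,|\Phi|)$ increases neither $|D\Phi|$ nor $V$. The change belongs to $\mathcal H_A$, because its modulus is at most $\Theta$. So we may take $|\Phi|\le1$.
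\end{proof}

Fix $\delta>0$ so small that $\Phi$ is invertible where $\Theta\le2\delta$. There we denote by $P$ the orthogonal projection onto the positive eigenspaces of $\Phi$.

\begin{lem}\label{core}
Let $(A,\Phi)$ be relaxed, with $E,\alpha,\beta\le M$.
\begin{itemize}
\item[(1)] $\|D\Phi\|_{L^6(\Bl_1(p))}\le C(M)$ for all $p$, and $\Theta\to0$ at infinity. The core $\{\Theta\ge\delta\}$ is covered by at most $C(M)$ unit balls centered in it.
\item[(2)] $N(A,\Phi)$ is the Chern number of $\im P$ over any sphere enclosing the core.
\end{itemize}
\end{lem}

\begin{proof}
In the gauge (U1),
\[
\Delta\Phi=-2\dv[A,\Phi]-\sum_j[A_j,[A_j,\Phi]]+\tfrac12\nabla V(\Phi).
\]
Since $A$ is bounded in $L^6$ and $|\Phi|\le1$, the right side is bounded in $W^{-1,6}$. This gives the bound on $D\Phi$. Hence $\Theta$ is uniformly H\"older continuous. Also $\|\Theta\|_{L^6}\le C\|D\Phi\|_{L^2}$, and (1) follows.

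Outside the core, $\Phi_v=\kappa(P-\frac15\tr P)$ satisfies $|\Phi-\Phi_v|\le C\Theta$. So we may replace $\Phi$ by $\Phi_v$ in \eqref{flux}, and $\langle B,\Phi_v\rangle=\kappa\tr(BP)$. The Chern number of $\im P$ is
\[
\frac i{2\pi}\oint_r\tr(PF+P\,DP\wedge DP).
\]
By smooth approximation, the average of this formula with the weight $-\partial_r\chi_R$ is valid for $A\in H^1_{loc}$ and $P\in W^{1,6}_{loc}$. As $|DP|\le C|D\Phi|$, the second term contributes $O(1/R)$. This proves (2).
\end{proof}

For a monopole we define the \emph{scalar charge}
\[
\sigma=\int_{\R^3}|D\Phi|^2+2\beta U(\Phi).
\]
By the symmetry noted in Section~1, we may and shall assume that the Higgs field of a monopole approaches $\M$, rather than $-\M$, at infinity. The following inequality is the key to Theorem~\ref{thm1}.

\begin{lem}\label{key}
Let $\alpha=0<\beta$. Every monopole with $N\ne0$ satisfies
\[
\sigma=\tfrac12E>2\pi\kappa|N| .
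\]
\end{lem}

\begin{proof}
Testing the stress tensor with $\chi_R\,x$ and letting $R\to\infty$, we get the virial identity $\int|B|^2=\int|D\Phi|^2+3\beta U$. Hence $E=2\sigma$. By \eqref{bog}, it suffices to show that $U(\Phi)\equiv0$ implies $N=0$.

Suppose that $U(\Phi)\equiv0$. Then $\Phi(x)\in\tau(x)\M$ for a real function $\tau$, which is positive near infinity, and
\[
\tau^2=\tr\Phi^2,\qquad \tau^3=-\sqrt{30}\,\tr\Phi^3 .
\]
So $\tau$ is continuous, and $\tau^2$ and $\tau^3$ are analytic. The ring $\mathcal O$ of complex convergent power series at a point has unique factorization (cf.~\cite{GR}). Since $(\tau^3)^2=(\tau^2)^3$, the element $\tau^2$ divides $\tau^3$. Therefore $\tau$ is analytic.

Where $\tau\ne0$ we can write $\Phi=\kappa\tau(\tilde P-\frac35)$ with a projection $\tilde P$ of rank three, and $\tilde P=P$ near infinity. The matrix $\tau\tilde P=\kappa^{-1}\Phi+\frac35\tau$ is analytic everywhere in the gauges (U1). Its third exterior power has rank one over $\mathcal O$ and has trace $\tau^3$. Thus near any point
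\[
\Lambda^3(\tau\tilde P)=v\,w^T,\qquad w^Tv=\tau^3,
\]
where $v$ and $w$ are analytic vectors and the entries of $v$ have no common factor. It follows that $v$ is nonzero and spans $\Lambda^3\im\tilde P$ wherever $\tau\ne0$.

The absence of a common factor means that the complex zero set of $v$ has codimension at least two, so it persists at nearby points. The transitions between our gauges are analytic. Hence any two of the local vectors $v$ differ on their common domain by a nowhere vanishing analytic factor. These factors define a line bundle on all of $\R^3$ which extends $\Lambda^3\im\tilde P$. Its Chern number on a large sphere is zero, and $N=0$ by Lemma~\ref{core}.
\end{proof}

Next we study the far field. Outside a ball containing the core, the splitting $\im P\oplus\ker P$ reduces the structure group to $H$. Accordingly we write
\[
A=a+W,\qquad \Phi=sY+\phi,
\]
where $a$ is an $H$-connection and $W$ is off-diagonal. Let $f$ be the curvature of $a$, and put $b=i*f$. The block diagonal parts of $F$ and $D\Phi$ are $f+W\wedge W$ and $Y\,ds+D_a\phi$. Their off-diagonal parts are $d_aW$ and $[W,\Phi]$. For $\alpha=0$, the energy density is therefore
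\begin{equation}\label{split}
|f+W\wedge W|^2+|\nabla s|^2+|d_aW|^2+|[W,\Phi]|^2+|D_a\phi|^2+\beta U(\Phi).
\end{equation}
Here $|W|\le C|[W,\Phi]|\le C|D\Phi|$. Let $\chi$ be supported in a region where $|B|$ and $|D\Phi|$, and hence $|f|$, are small. The variation $W\to(1+t\chi^2)W$ in \eqref{split} gives
\begin{equation}\label{cacc}
\int\chi^2\big(|d_aW|^2+|W|^2\big)\le C\int|\nabla\chi|^2|W|^2
\end{equation}
for every monopole, with $C$ independent of $\beta$. Since the energy is finite, $\chi$ may equal $1$ near infinity.

Let $q=2\pi\diag(k_1,\dots,k_5)$ with integers $k_j$ of sum zero. The \emph{Dirac connection} of charge $q$ is the diagonal connection on the sum of the line bundles of degrees $k_j$ over $\R^3\setminus\{0\}$ whose field is $b=q\,x/(4\pi|x|^3)$. Every Yang--Mills $H$-connection on $S^2$ is gauge equivalent to the restriction of one of these (cf.~\cite{AB} and \cite{GNO}).

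\begin{lem}\label{far}
Let $\alpha=0<\beta$, and let $(A,\Phi)$ be a monopole.
\begin{itemize}
\item[(1)] $W$, $\phi$ and their covariant derivatives decay exponentially.
\item[(2)] $s=1-\sigma/(4\pi|x|)+O(|x|^{-2})$, and the gradient of the remainder is $O(|x|^{-3})$.
\item[(3)] Every sequence $R\to\infty$ has a subsequence along which the pull-back of $a$ by $x\mapsto Rx$ converges smoothly on $\{\frac14\le|x|\le2\}$, after $H$-gauge transformations, to a Dirac connection. Its charge $q$ satisfies
\[
\langle q,Y\rangle=2\pi\kappa N,\qquad R\int_{|x|>R}|b|^2\to\frac{|q|^2}{4\pi}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For large $|x|$, \eqref{hess} gives $\langle\phi,\nabla U\rangle\ge\frac13|\phi|^2$. The variation $\phi\to(1+t\chi^2)\phi$ then yields
\[
\int\chi^2\big(|D_a\phi|^2+|\phi|^2\big)\le C_\beta\int|\nabla\chi|^2|\phi|^2+\chi^2|W|^2 .
\]
Together with \eqref{cacc}, this shows that $T(R)=\int_{|x|>R}|W|^2+|\phi|^2$ satisfies $T(R+1)\le C(T(R)-T(R+1))$. So $T$ decays exponentially. All derivatives are bounded, and (1) follows by interpolation.

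Varying $s$ and $a$ in \eqref{split}, we see that $\Delta s$ and $d_a^*f$ decay exponentially, with all their derivatives. Since $s\to1$, the expansion in (2) holds with some coefficient. Integration of $\frac12\Delta|\Phi|^2=|D\Phi|^2+2\beta U$ identifies this coefficient with $\sigma$.

For (3) we use the exterior form of the Yang--Mills monotonicity formula (cf.~\cite{Pr}). Put $G(R)=\int_{|x|>R}|b|^2$, and let $b_r$ and $b_T$ be the radial and tangential parts of $b$. The tensor $\langle b_i,b_j\rangle-\frac12|b|^2\delta_{ij}$ has exponentially small divergence. We test it with $x$ on $|x|>R$. The boundary term at infinity vanishes along a sequence of radii, since $b\in L^2$. Thus, for some $c>0$,
\begin{equation}\label{poho}
G(R)=R\oint_R\big(|b_r|^2-|b_T|^2\big)+O(e^{-cR}),
\end{equation}
and so
\[
(RG)'=-2R\oint_R|b_T|^2+O(e^{-cR}).
\]
Hence $RG$ is bounded and $|x||b_T|^2$ is integrable near infinity. By (U1), (U2) and elliptic regularity, a subsequence of the rescaled connections converges smoothly to a Yang--Mills connection with $b_T=0$. In the radial gauge this limit is the pull-back of a Yang--Mills connection on $S^2$, so it is a Dirac connection. By Lemma~\ref{core}, $k_1+k_2+k_3=N$, which gives the value of $\langle q,Y\rangle$. The last assertion follows from \eqref{poho}.
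\end{proof}

\section{Approximate Solutions and Energy Estimates}

In this section $\alpha=0<\beta$. We first make the far field of a monopole exactly abelian.

\begin{lem}\label{trunc}
Let $c=(A,\Phi)$ be a monopole, and let $R\to\infty$ and $q$ be as in Lemma~\ref{far}(3). There are smooth configurations $c^R$ which equal $c$ on $|x|\le R/4$, and which on $|x|\ge R$ consist of the Dirac connection of charge $q$ and the Higgs field $(1-\sigma/(4\pi|x|))Y$. They satisfy
\begin{equation}\label{inside}
E(c^R;\Bl_R)=E(c)-\frac{|q|^2+\sigma^2}{4\pi R}+o(R^{-1}),
\end{equation}
and the integral of $|D\Phi|^2+2\beta U$ for $c^R$ over $\Bl_R$ is $\sigma+o(1)$.
\end{lem}

\begin{proof}
Cut off $W$ and $\phi$ in $R/4<|x|<R/2$. By \eqref{split} and Lemma~\ref{far}(1), this changes the energy by an exponentially small amount. In $R/2<|x|<R$, use a cut-off function to interpolate from $a$ to the Dirac connection, and from $s$ to $1-\sigma/(4\pi|x|)$. By Lemma~\ref{far}, the fields $b$ and $\nabla s$ are $O(R^{-2})$ there and change by $o(R^{-2})$. So the energy changes by $o(R^{-1})$. The same lemma shows that the energy of $c$ outside $\Bl_R$ is $(|q|^2+\sigma^2)/(4\pi R)+o(R^{-1})$. Both assertions follow.
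\end{proof}

\begin{lem}\label{glue}
Let $c_1,\dots,c_L$, $L\ge2$, be monopoles of nonzero charges $n_1,\dots,n_L$. Then
\[
I_{n_1+\dots+n_L}(0,\beta)<E(c_1)+\dots+E(c_L).
\]
\end{lem}

\begin{proof}
Choose one sequence $R\to\infty$ along which Lemma~\ref{trunc} applies to every $c_l$, with data $q_l$ and $\sigma_l$. Fix distinct points $z_1,\dots,z_L$ and put
\[
K=\sum_{k\ne l}\frac{\langle q_k,q_l\rangle-\sigma_k\sigma_l}{4\pi|z_k-z_l|}.
\]
A change of gauge permutes the entries of $q_l$ arbitrarily within each of the two blocks. The average of $q_l$ over these permutations is $\langle q_l,Y\rangle Y=2\pi\kappa n_lY$. If we average independently for each $l$, the numerators in $K$ become $(2\pi\kappa)^2n_kn_l-\sigma_k\sigma_l$. These are negative by Lemma~\ref{key}. So we may choose the permutations such that $K<0$.

Let $\Lambda$ be large and fixed, and set
\[
p_l=\Lambda Rz_l,\qquad G_l(x)=\frac1{4\pi|x-p_l|},\qquad t_l=\sum_{k\ne l}\sigma_kG_k(p_l).
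\]
On $\R^3\setminus\{p_1,\dots,p_L\}$, consider the diagonal configuration with
\begin{equation}\label{super}
B=-\sum_lq_l\nabla G_l,\qquad \Phi=\Big(1-\sum_l\sigma_lG_l\Big)Y .
\end{equation}
We use it outside the balls $\Bl_{2R}(p_l)$. In $\Bl_R(p_l)$ we use the translate of $c_l^R$, with its Higgs field multiplied by the constant $1-t_l$.

In the shell $R<|x-p_l|<2R$, the connection of \eqref{super} is the Dirac connection of charge $q_l$ plus a diagonal one-form. This form can be chosen of size $O(\Lambda^{-2}R^{-1})$, with exterior derivative $O(\Lambda^{-2}R^{-2})$. We multiply it by a cut-off function. We also interpolate in the shell between the functions $(1-t_l)(1-\sigma_lG_l)$ and $1-\sum_k\sigma_kG_k$. For large $R$, their difference is $O(\Lambda^{-2}R^{-1})$ and its gradient is $O(\Lambda^{-2}R^{-2})$. Here and below the constants in $O(\cdot)$ are independent of $\Lambda$.

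This defines a configuration $c$ on an $SU(5)$-bundle over $\R^3$, and such a bundle is trivial. We have $c\in\CC$, and $N(c)=\sum n_l$ by \eqref{flux}.

Outside the balls $\Bl_R(p_l)$ the potential vanishes. In the shells the fields are $O(R^{-2})$, and they differ from those of \eqref{super} by $O(\Lambda^{-2}R^{-2})$. For $k\ne l$ we have $\int_{\R^3}\nabla G_k\cdot\nabla G_l=G_k(p_l)$, and the balls contribute $O(\Lambda^{-2}R^{-1})$ to this integral. So the energy of $c$ outside the balls is
\[
\sum_l\frac{|q_l|^2+\sigma_l^2}{4\pi R}
+\sum_{k\ne l}\big(\langle q_k,q_l\rangle+\sigma_k\sigma_l\big)G_k(p_l)+O(\Lambda^{-2}R^{-1}).
\]
Since $U$ is homogeneous of degree four and $t_l=O(R^{-1})$, the energy of $c$ in $\Bl_R(p_l)$ is
\[
E(c_l^R;\Bl_R)-2t_l\sigma_l+o(R^{-1}).
\]
Adding these expressions and using \eqref{inside}, we obtain
\[
E(c)=\sum_lE(c_l)+\frac1R\Big(\frac K\Lambda+O(\Lambda^{-2})+o(1)\Big).
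\]
The bracket is negative if we take first $\Lambda$ and then $R$ large.
\end{proof}

\section{Concentration-Compactness}

We now apply the method of Lions \cite{Lio}, in the spirit of its use for topological solitons in \cite{Ta} and \cite{LY}. Note that $I_n<\infty$ for all $\alpha,\beta\ge0$. Indeed, we can take a Dirac connection with $k_1+k_2+k_3=n$ and $\Phi=Y$ outside a ball, and extend them smoothly, because every $SU(5)$-bundle over $S^2$ is trivial.

\begin{lem}\label{prof}
Let $(\alpha_j,\beta_j)\to(\alpha,\beta)$. Let $c_j$ be relaxed for the parameters $(\alpha_j,\beta_j)$, with charge $n\ne0$ and bounded energy. Along a subsequence there are $\rho>0$ and points $x_j^1,\dots,x_j^L$, whose mutual distances tend to infinity, with the following properties.
\begin{itemize}
\item[(1)] The core of $c_j$ lies in $\bigcup_l\Bl_\rho(x_j^l)$.
\item[(2)] After gauge transformations, $c_j(\cdot+x_j^l)$ converges weakly in $H^1_{loc}$ to a configuration $c^l$ which is relaxed for $(\alpha,\beta)$. The Higgs fields converge locally uniformly.
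\item[(3)] $E(c^l)>0$, $\ \sum_lE(c^l)\le\liminf E(c_j)$, and $\ \sum_lN(c^l)=n$.
\end{itemize}
\end{lem}

\begin{proof}
The core is not empty since $n\ne0$. Take the covering from Lemma~\ref{core}(1), and pass to a subsequence along which the distances between its centers converge in $[0,\infty]$. Choosing one center from each group at finite distance, we get (1).

By (U2), the translated connections converge weakly in $H^1_{loc}$, hence strongly in $L^4_{loc}$. The Higgs fields are then bounded in $W^{1,6}_{loc}$ by Lemma~\ref{core}(1). So we can pass to the limit in the equation for $\Phi$. Lower semicontinuity gives $c^l\in\CC$ and the energy inequality. The limit has $\Theta(0)\ge\delta$ and $\Theta\in L^6$, so its energy is positive.

Finally, $\im P$ is a continuous bundle outside the balls in (1). Thus $n$ is the sum of its Chern numbers over their boundaries. By uniform convergence and Lemma~\ref{core}(2), these numbers equal $N(c^l)$ for large $j$.
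\end{proof}

\begin{lem}\label{decomp}
Let $\alpha,\beta\ge0$ and $n\ne0$. There are monopoles $c^1,\dots,c^L$, $L\ge1$, of nonzero charges such that
\[
\sum_lN(c^l)=n,\qquad \sum_lE(c^l)\le I_n .
\]
In particular, the charge $n$ is stable if the inequalities \eqref{bind} hold.
\end{lem}

\begin{proof}
By Lemma~\ref{relax} there is a relaxed minimizing sequence $c_j$. Apply Lemma~\ref{prof}, fix $l$, and use the translations and gauges in (2). Let $\psi$ be a smooth compactly supported perturbation. Then $N(c_j+\psi)=n$. The changes which $\psi$ produces in $F$ and $D\Phi$ converge strongly in $L^2$. Consequently
\[
E(c^l+\psi)-E(c^l)=\lim_{j\to\infty}\big(E(c_j+\psi)-E(c_j)\big)\ge0,
\]
and $c^l$ is a monopole. We discard those $c^l$ whose charge is zero. If \eqref{bind} holds, only one remains, and it is a minimizer.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

First let $\alpha=0$. If $L\ge2$ in Lemma~\ref{decomp}, then Lemma~\ref{glue} gives $I_n<I_n$. Hence $L=1$, and $I_n(0,\beta)$ is attained by a monopole for every $n\ne0$. Applying Lemma~\ref{glue} to these minimizers, we obtain \eqref{bind} at $\alpha=0$.

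By \eqref{bog}, $I_k\ge4\pi\kappa|k|$. So only finitely many decompositions of $n$ satisfy $\sum_lI_{n_l}(0,\beta)\le I_n(0,\beta)+1$. Hence there is $\varepsilon>0$ such that
\begin{equation}\label{gap}
\sum_lI_{n_l}(\alpha,\beta)\ge\sum_lI_{n_l}(0,\beta)\ge I_n(0,\beta)+\varepsilon
\end{equation}
for all $\alpha\ge0$ and all decompositions with $L\ge2$.

Let $(A,\Phi)$ be a minimizing monopole for $\alpha=0$. For $t>1$ put
\[
\Phi_t=\frac{t\Phi}{\max(1,t|\Phi|)}.
\]
Then $\Phi_t-\Phi\in\mathcal H_A$, so the charge is unchanged. Moreover $|D\Phi_t|\le t|D\Phi|$, $U(\Phi_t)\le t^4U(\Phi)$, and $|\Phi_t|=1$ outside a bounded set. Thus
\[
I_n(\alpha,\beta)\le t^4I_n(0,\beta)+C_t\,\alpha .
\]
Choosing $t$ close to $1$ and then $\alpha$ small, we get $I_n(\alpha,\beta)<I_n(0,\beta)+\varepsilon$. By \eqref{gap}, the inequalities \eqref{bind} hold, and Lemma~\ref{decomp} completes the proof. \qed

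\section{Proof of Theorem \ref{thm2}}

In this section $\beta=3m^2\to0$. For $n\ge1$ we define the normalized excess $\Delta_n\ge0$ by
\[
I_n(\alpha,\beta)=4\pi\kappa n+\frac{\pi m}3\,\Delta_n(\alpha,\beta).
\]
Set $Q_8^2=2\pi/3$ and $Q_3^2=\pi/2$, so that
\begin{equation}\label{units}
Q_8^2m_8=2\cdot\frac{\pi m}3,\qquad Q_3^2m_3=3\cdot\frac{\pi m}3 .
\end{equation}
The upper bound is a rigorous version of the computation in \cite{GH}.

\begin{lem}\label{upper}
Let $(u_1,u_2,u_3,u_4,u_6)=(5,2,3,2,0)$ and $0<\gamma<1$. For $n\in\{1,2,3,4,6\}$,
\[
\limsup_{\beta\to0}\Delta_n(\gamma\beta,\beta)\le u_n+C\sqrt\gamma,
\]
where $C$ is independent of $\gamma$.
\end{lem}

\begin{proof}
For $1\le l\le n$, choose $i\in\{1,2,3\}$ and $j\in\{4,5\}$ with $i\equiv l\pmod 3$ and $j\equiv l\pmod 2$. Let $q_l$ be the diagonal matrix with entry $2\pi$ in place $i$, entry $-2\pi$ in place $j$, and zeros elsewhere. Write $q_l=q_{l,0}+q_{l,8}+q_{l,3}$, where $q_{l,0}$ is a multiple of $Y$, and put $q^\nu=\sum_lq_{l,\nu}$. Then $|q^8|^2/(4\pi)$ equals $0$ if $3\mid n$ and $Q_8^2$ otherwise. Similarly $|q^3|^2/(4\pi)$ equals $0$ if $n$ is even and $Q_3^2$ otherwise.

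Fix distinct points $z_l$, and put $r_l=|x-m^{-1/2}z_l|$ and $m_0=\sqrt\gamma\,m$. Consider the diagonal configuration with
\begin{equation}\label{yuk}
B=-\sum_lq_l\nabla\frac1{4\pi r_l},\qquad
\Phi=Y-\sum_l\sum_{\nu=0,8,3}q_{l,\nu}\frac{e^{-m_\nu r_l}}{4\pi r_l}.
\end{equation}
Let $\rho=m^{-1/4}$. On $r_l<2\rho$, the field $B$ differs from the Dirac field of charge $q_l$ by $O(m)$. Also $\Phi=Y_l-q_l/(4\pi r_l)+\xi$, where $Y_l=Y+o(1)$ is a constant diagonal matrix, $|\nabla\xi|\le Cm$ and $|\xi|\le Cmr_l$.

Embed the Prasad--Sommerfield monopole \cite{PS} in the places $i,j$, with a suitable scale, and add a commuting constant to its Higgs field. This gives a smooth solution of $B=D\Phi$ with bounded Higgs field. It converges exponentially in $C^1$ to the Dirac connection with Higgs field $Y_l-q_l/(4\pi r_l)$. We use it in $r_l<\rho$ and interpolate to \eqref{yuk} in $\rho<r_l<2\rho$. The result has charge $n$. The balls $r_l<2\rho$ contribute $O(m^2\rho^3)=o(m)$ to $\int|B-D\Phi|^2+V$.

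Outside these balls $\Phi\to Y$ uniformly, so we can use \eqref{hess}. The term containing $\alpha$ is at most $C\gamma m^2\int|\Phi-Y|^2\le C\sqrt\gamma\,m$. For a single center of charge $q$ and mass $\mu$, Plancherel's theorem gives
\[
\int|B-\nabla\Phi|^2+\mu^2|\Phi-Y|^2
=\frac{|q|^2}{(2\pi)^3}\int\frac{\mu^2\,dk}{|k|^2(|k|^2+\mu^2)}=\frac{\mu|q|^2}{4\pi}.
\]
In the variable $mx$ the centers merge, and translations are continuous in $L^2$. Hence
\[
\int|B-D\Phi|^2+V\le\sum_{\nu=0,8,3}\frac{m_\nu|q^\nu|^2}{4\pi}+C\sqrt\gamma\,m+o(m).
\]
The lemma follows from \eqref{bog} and \eqref{units}.
\end{proof}

For the lower bound we may not assume that the exterior fields are abelian. The next inequality replaces that assumption.

\begin{lem}\label{ode}
Let $b$ be the magnetic field of a smooth connection on $R_1<|x|<R_2$, and let $\phi$ be a smooth section of its adjoint bundle. Suppose that $Q>0$ and $\oint_r|b|^2\ge Q^2/r^2$ for $R_1<r<R_2$. For $\mu>0$ put
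\[
J=\int_{R_1<|x|<R_2}|b-D\phi|^2+\mu^2|\phi|^2 .
\]
\begin{itemize}
\item[(1)] If $R_2=\infty$ and $b\in L^2$, then $J\ge Q^2\mu/(1+\mu R_1)$.
\item[(2)] Along any sequence with $\mu R_1\to0$ and $\liminf\mu R_2\ge2$, we eventually have $J\ge Q^2\mu/9$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $J<\infty$. Define $h,e\ge0$ and $y,Z$ by
\[
r^2h^2=\oint_r|\phi|^2,\quad e^2=\oint_r|b-D\phi|^2,\quad
y=\frac Qr+rh',\quad Z=Qh+\oint_r\langle b_r,\phi\rangle .
\]
The Bianchi identity gives $Z'=Qh'+\oint_r\langle b,D\phi\rangle$. Since $\oint_r|D\phi|^2\ge r^2h'^2$, it follows that $e^2\ge y^2-2Z'$ almost everywhere. From $r^2hh'=\oint_r\langle\phi,D_r\phi\rangle$ we also get
\begin{equation}\label{Z}
|Z-rhy|\le rhe .
\end{equation}
Where $Z<0$ we have $h>0$, and \eqref{Z} gives $y_+\le e$. Combining the two cases, we find
\begin{equation}\label{diff}
e^2\ge y_+^2-2(Z_+)'\quad\hbox{a.e.}
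\end{equation}
Moreover, if $\psi\ge0$ and $\psi(R_1)=0$, an integration by parts gives
\begin{equation}\label{dual}
Q\int\frac\psi{r^2}\,dr\le\int\Big(\frac{\psi y_+}r+\psi'h\Big)dr .
\end{equation}

In case (1), $Z$ is integrable at infinity, so \eqref{diff} yields $J\ge\int y_+^2+\mu^2r^2h^2$. Take
\[
\psi=1-\frac{1+\mu r}{1+\mu R_1}\,e^{-\mu(r-R_1)}.
\]
It solves $(\psi'/(\mu^2r^2))'=(\psi-1)/r^2$, and
\[
\int\frac\psi{r^2}=\int\Big(\frac{\psi^2}{r^2}+\frac{\psi'^2}{\mu^2r^2}\Big)=\frac\mu{1+\mu R_1}.
\]
Now (1) follows from \eqref{dual} and the Cauchy--Schwarz inequality.

In case (2), we decrease $R_2$ so that $\mu R_2\to2$. Put $t=r/R_2$ and $\omega=(1-t)^2/5$. Multiply \eqref{diff} by $\omega$ and integrate. The boundary term at $R_1$ has a favorable sign, so \eqref{Z} gives
\[
\int\omega e^2\ge\int\omega y_+^2-2|\omega'|\,rh\,(y_++e)
\ge\int\frac\omega2y_+^2-\frac45e^2-\frac9{5R_2^2}r^2h^2 .
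\]
Since $\omega\le1/5$, we obtain
\[
J\ge\int\frac{(1-t)^2}{10}\,y_+^2+\frac{11+o(1)}{5R_2^2}\,r^2h^2 .
\]
Use \eqref{dual} with $\psi=(t^2-t_1^2)(1-t)^3$, where $t_1=R_1/R_2\to0$. The relevant integrals tend to
\[
\int_0^1(1-t)^3=\frac14,\quad \int_0^1t^2(1-t)^4=\frac1{105},\quad
\int_0^1(1-t)^4(2-5t)^2=\frac{13}{35}.
\]
By the Cauchy--Schwarz inequality,
\[
J\ge\frac{Q^2}{R_2}\cdot\frac{\frac1{16}+o(1)}{\frac{10}{105}+\frac5{11}\cdot\frac{13}{35}}
=\Big(\frac{231}{1952}+o(1)\Big)Q^2\mu ,
\]
and $231/1952>1/9$.
\end{proof}

\begin{lem}\label{lower}
Put $\ell_k=\liminf_{\beta\to0}\Delta_k(0,\beta)$. Then $\ell_1\ge5$, $\ell_2>1$ and $\ell_3>0$.
\end{lem}

\begin{proof}
Fix $k\in\{1,2,3\}$ and a sequence $\beta_j\to0$ realizing $\ell_k$. Let $c_j$ be minimizing monopoles for $\alpha=0$, as obtained in Section~5. By Lemma~\ref{upper}, $E(c_j)\to4\pi\kappa k$. Apply Lemma~\ref{prof}. By \eqref{bog}, the limits satisfy $E(c^l)=4\pi\kappa N(c^l)$. Thus every center $x_j^l$ carries a positive charge, and the limits carry all the energy.

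Let $d_j(x)$ be the distance from $x$ to the centers. It follows that $|B|$ and $|D\Phi|$ are uniformly small on $\{d_j>R\}$ when $R$ and $j$ are large. The same is true of $\Theta$. Otherwise translates of $\Theta$ would converge locally to a positive constant, contrary to the bound in $L^6$.

Set $\Omega_j=\{d_j>m^{-1/2}\}$. Iterating \eqref{cacc} with cut-off functions of $d_j$, we find $\int_{\Omega_j}|W|^2=o(m)$, and hence $\int_{\Omega_j}|W|^4=o(m)$. In \eqref{bog} we keep only the traceless parts of the two diagonal blocks of $B-D\Phi$. With \eqref{hess}, this gives
\begin{equation}\label{reduce}
\frac{\pi m}3\Delta_k\ge(1-o(1))\sum_{\nu=8,3}\int_{\Omega_j}\big(|b_\nu-D_a\phi_\nu|^2+m_\nu^2|\phi_\nu|^2\big)-o(m).
\end{equation}

Consider a sphere of radius $r$ in $\Omega_j$ which encloses a total charge $N'$. On it the two blocks have degrees $N'$ and $-N'$. The Yang--Mills energy of each associated projective bundle is least for a sum of line bundles of constant curvature whose degrees differ by at most one (cf.~\cite{AB}). Therefore
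\[
\oint|b_8|^2\ge\frac{Q_8^2}{r^2}\quad\hbox{if }3\nmid N',\qquad
\oint|b_3|^2\ge\frac{Q_3^2}{r^2}\quad\hbox{if }2\nmid N' .
\]
So Lemma~\ref{ode} applies to the terms of \eqref{reduce}, and we evaluate its bounds by \eqref{units}.

If $k=1$, there is one center. Lemma~\ref{ode}(1), applied to both blocks, gives $\ell_1\ge2+3$.

If $k=2$, there is either one center or two centers of charge one. Let $2R_j$ be the distance between them, with $R_j=0$ in the first case. We may assume that $mR_j\to X\in[0,\infty]$. When $X<\infty$, apply Lemma~\ref{ode}(1) to the block $\nu=8$ outside the ball of radius $R_j+m^{-1/2}$ about the midpoint. This contributes $2/(1+X)$. Next, apply Lemma~\ref{ode}(2) in the two disjoint shells $m^{-1/2}<|x-x_j^l|<R_j$. Each shell contributes $3/9$ from the block $\nu=3$ if $X\ge1$, and a further $2/9$ from the block $\nu=8$ if $X\ge2$. Hence
\[
\ell_2\ge\begin{cases}
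2/(1+X)&\hbox{if }X<1,\\
2/3+6/9&\hbox{if }1\le X<2,\\
10/9&\hbox{if }X\ge2,
\end{cases}
\]
and $\ell_2>1$ in every case.

If $k=3$, we may assume that all the numbers $m|x_j^l-x_j^{l'}|$ converge in $[0,\infty]$. Group together the centers for which the limit is zero. Some group has odd total charge. It is surrounded by a shell in $\Omega_j$ which encloses no other center, with $mR_1\to0$ and with $mR_2$ equal to a fixed number in $(0,1)$. Put $\mu=2/R_2>m_3$. On this shell, the integrand in \eqref{reduce} for $\nu=3$ is at least $(m_3/\mu)^2$ times the same expression with mass $\mu$. Lemma~\ref{ode}(2) now gives $\ell_3>0$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm2}. By Lemma~\ref{decomp} and $I_{-n}=I_n$, it is enough to verify \eqref{bind} for $n\in\{1,2,3,4,6\}$. Choose $\gamma$ so small that the constant of Lemma~\ref{upper} satisfies
\[
C\sqrt\gamma<\min\{1,\ 2\ell_2-2,\ \ell_3\}.
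\]
Let $\alpha\le\gamma\beta$ with $\beta$ small, and recall that $I_k$ is nondecreasing in $\alpha$.

If a decomposition of $n$ has a negative part, then $\sum_lI_{n_l}\ge4\pi\kappa(n+2)>I_n$ by \eqref{bog} and Lemma~\ref{upper}. If all parts are positive, we must show that $\sum_l\Delta_{n_l}>\Delta_n$. By Lemma~\ref{lower}, a part equal to $1$ makes the sum at least $5-o(1)$, while $u_n\le3$ for $n\ge2$. The remaining decompositions are $4=2+2$, and decompositions of $6$ with a part equal to $2$ or $3$. In the first case the sum is at least $2\ell_2-o(1)$, and $u_4=2$. In the second case it is at least $\min(\ell_2,\ell_3)-o(1)$, and $u_6=0$. By Lemma~\ref{upper} and the choice of $\gamma$, the inequalities \eqref{bind} hold in all cases. \qed

\begin{thebibliography}{99}
\bibitem{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.
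\bibitem{Bo} E. B. Bogomolny, The stability of classical solutions, Soviet J. Nuclear Phys. 24 (1976), 449--454.
\bibitem{DT} C. P. Dokos and T. N. Tomaras, Monopoles and dyons in the $SU(5)$ model, Phys. Rev. D 21 (1980), 2940--2952.
\bibitem{GH} C. L. Gardner and J. A. Harvey, Stable grand-unified monopoles with multiple Dirac charge, Phys. Rev. Lett. 52 (1984), 879--882.
\bibitem{GG} H. Georgi and S. L. Glashow, Unity of all elementary-particle forces, Phys. Rev. Lett. 32 (1974), 438--441.
\bibitem{GNO} P. Goddard, J. Nuyts and D. Olive, Gauge theories and magnetic charge, Nuclear Phys. B 125 (1977), 1--28.
\bibitem{Gr} D. Groisser, Integrality of the monopole number in $SU(2)$ Yang--Mills--Higgs theory on $\R^3$, Comm. Math. Phys. 93 (1984), 367--378.
\bibitem{GR} R. C. Gunning and H. Rossi, Analytic Functions of Several Complex Variables, Prentice-Hall, 1965.
\bibitem{HKK} B. Hartmann, B. Kleihaus and J. Kunz, Gravitationally bound monopoles, Phys. Rev. Lett. 86 (2001), 1422--1425.
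\bibitem{tH} G. 't Hooft, Magnetic monopoles in unified gauge theories, Nuclear Phys. B 79 (1974), 276--284.
\bibitem{JT} A. Jaffe and C. Taubes, Vortices and Monopoles, Birkh\"auser, 1980.
\bibitem{Li} L.-F. Li, Group theory of the spontaneously broken gauge symmetries, Phys. Rev. D 9 (1974), 1723--1739.
\bibitem{LY} F. Lin and Y. Yang, Existence of energy minimizers as stable knotted solitons in the Faddeev model, Comm. Math. Phys. 249 (2004), 273--303.
\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.
\bibitem{LV} H. Liu and T. Vachaspati, $SU(5)$ monopoles and the dual standard model, Phys. Rev. D 56 (1997), 1300--1312.
\bibitem{Ma} N. S. Manton, The force between 't Hooft--Polyakov monopoles, Nuclear Phys. B 126 (1977), 525--541.
\bibitem{Mo} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, Amer. J. Math. 80 (1958), 198--218.
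\bibitem{Po} A. M. Polyakov, Particle spectrum in quantum field theory, JETP Lett. 20 (1974), 194--195.
\bibitem{PS} M. K. Prasad and C. M. Sommerfield, Exact classical solution for the 't Hooft monopole and the Julia--Zee dyon, Phys. Rev. Lett. 35 (1975), 760--762.
\bibitem{Pr} P. Price, A monotonicity formula for Yang--Mills fields, Manuscripta Math. 43 (1983), 131--166.
\bibitem{Ta} C. H. Taubes, The existence of a non-minimal solution to the $SU(2)$ Yang--Mills--Higgs equations on $\R^3$, I and II, Comm. Math. Phys. 86 (1982), 257--298 and 299--320.
\bibitem{U} K. K. Uhlenbeck, Connections with $L^p$ bounds on curvature, Comm. Math. Phys. 83 (1982), 31--42.
\bibitem{V} T. Vachaspati, An attempt to construct the standard model with monopoles, Phys. Rev. Lett. 76 (1996), 188--191.
\bibitem{We} K. Wehrheim, Uhlenbeck Compactness, European Mathematical Society, 2004.
\end{thebibliography}

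\end{document}
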